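# Local angles and the dimension of a sparse random geometric graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the random geometric graph on $n$ uniform points of $S^{d-1}$ with edge density $p\le 1/2$, we ask how accurately $d$ can be estimated from the adjacency matrix. Put $H=p\log(1/p)$ and suppose $np\ge\log^2 n$. We prove that the minimax error is of order $(d/nH)^{3/2}$, up to absolute constants, whenever $CnH\log^2n\le d\le (nH)^3$. It is attained by a degenerate $U$-statistic that measures the concentration of angles between neighbors. The largest dimension that can be identified exactly is $nH$, up to a factor $\log^2 n$. The lower bound rests on an inequality for exchangeable arrays that reduces the comparison of two random graphs to the comparison of one edge.

## 1. Introduction

Networks are often modeled by placing their vertices in a latent space and joining those that are close. Methods that reconstruct this space need its dimension, which has to be inferred from the edges. The standard model is the graph $G(n,p,d)$. Its vertices are independent uniform points $X_1,\dots,X_n$ of $S^{d-1}$, and $i,j$ are adjacent when $\langle X_i,X_j\rangle\ge t_d$, with $t_d$ chosen to give edge probability $p$. Throughout, $p\le1/2$ is known and
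$$L=\log(1/p),\qquad H=pL,\qquad \eta=nH/d .$$

When the points themselves are observed, Díaz, Quiroz and Velasco [7] read the dimension from local angles. Seen from a fixed point, two neighbors lie in nearly uniform directions of the tangent space, and the angle between them has variance about $1/d$. The corresponding $U$-statistic is degenerate, so it concentrates quickly, and one selects the dimension whose theoretical mean is nearest to it.

Less is known when only the graph is observed. For $p=1/2$, Bubeck, Ding, Eldan and Rácz [6] identify $d$ from signed triangles when $d\ll n$. This is sharp by a theorem of Eldan [10] on Wishart matrices, which needs $d\gg n$. Atamanchuk, Devroye and Lugosi [1] give consistent estimators for sparse graphs of fixed dimension. They pose the problem of determining the tradeoff between the edge density and the number of vertices needed to estimate $d$. Bangachev and Bresler [4] analyze signed cycle estimators for a related model on the torus.

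Much recent work concerns the coarser problem of distinguishing $G(n,p,d)$ from the Erdős–Rényi graph [5, 6, 8, 9, 11, 13, 14]. Du, Mao, Sun, Wu and Xu [9] show that this is impossible for $d\gg(nH)^3$ when $p\to0$ and the average degree grows polynomially. To our knowledge, this is also the best available obstruction to estimating $d$ when $p\to0$ and $d<n$. Below that threshold both $G(n,p,d)$ and $G(n,p,d+1)$ are far from the Erdős–Rényi graph, so they have to be compared directly.

This article makes that comparison. Our main result (Theorem 3.7) is that
$$\mathrm{TV}\big(G(n,p,d),\,G(n,p,d+1)\big)\le C\,(nH/d)^{3/2}$$
whenever $np\ge\log^2n$ and $CnH\log^2n\le d\le n^4$. In the other direction, selecting the dimension with the nearest theoretical mean, as in [7], recovers $d$ exactly when $CL^3\le d\ll nH$, and has error $O((d/nH)^{3/2})$ for larger $d$ (Proposition 3.8). Together these give the minimax error up to constants. They also answer the question of [1] for the spherical model in dimensions $d\ge CL^5$, up to a squared logarithm: about $d/H$ vertices are necessary and sufficient.

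The statistic we use is the signed triangle count of [6]. The symmetry that makes it degenerate also drives the lower bound, where it cancels the leading term of each perturbation. The proof is a recursion that adds one vertex at a time. Cavity arguments of a different kind were used for detection in [9, 13].

Section 2 describes the estimator and computes its mean and variance. Section 3 contains the comparison theorem and its proof. Section 4 derives the minimax error and the required number of vertices.

## 2. A $U$-statistic for the dimension of a graph

### 2.1. Description of the statistic

For real $\nu\ge3$, let $\pi_\nu$ be the probability density proportional to $(1-r^2)^{(\nu-3)/2}$ on $(-1,1)$. For integer $\nu$ it is the law of one coordinate of a uniform point of $S^{\nu-1}$. Put $F_\nu(r)=\int_r^\infty\pi_\nu$, define $q_\nu(u)$ by $F_\nu(q_\nu(u))=u$, and let $t_\nu=q_\nu(p)$. We abbreviate
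$$t=t_d,\qquad \omega=(Ld)^{-1/2}.$$
The letters $c,C$ and the symbols $O,\asymp$ refer to absolute constants. Two further constants, $C_0$ and $C_\star$, are chosen large in terms of these.

Let $a=\langle X_1,X_2\rangle$ and $b=\langle X_1,X_3\rangle$. The directions from $X_1$ to $X_2$ and $X_3$ are uniform on the unit sphere of the tangent space, and are independent of each other and of $(a,b)$. The angle $\Theta$ between them therefore has $\cos\Theta\sim\pi_{d-1}$. By the law of cosines, vertices $2$ and $3$ are adjacent exactly when
$$\cos\Theta\ge s_d(a,b),\qquad s_\nu(a,b):=\frac{t_\nu-ab}{\sqrt{(1-a^2)(1-b^2)}}.$$
Thus an edge between two neighbors of a vertex records one bit about a local angle. The procedure is as follows, with $A$ the adjacency matrix and $\bar A_{ij}=A_{ij}-p$.

1. Compute
$$U_n=\binom n3^{-1}\sum_{i<j<k}\bar A_{ij}\bar A_{ik}\bar A_{jk}.$$
2. For each integer $r$ with $C_0L^3\le r\le n^4$, let
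$$\mu_r=\int_0^p\!\!\int_0^pF_{r-1}\big(s_r(q_r(u),q_r(v))\big)\,du\,dv-p^3. \tag{1}$$
3. Let $\widehat d$ be an integer $r$ for which $\mu_r$ is nearest to $U_n$.

The integral in (1) is the probability of a triangle in dimension $r$. Any two edges are independent, so $\mathbb E U_n=\mu_d$.

### 2.2. Angles between uniform points

**Lemma 2.1 (Tails and quantiles).** *Let $d\ge C_0L^3$.*

1. *For every integer $\nu\ge3$ and $r\ge0$, $F_\nu(r)\le e^{-\nu r^2/2}$.*
2. *We have $t+\omega\asymp\sqrt{L/d}$. If $|\nu-d|\le\sqrt d$ and $|r-t|\le2\omega$, then $\pi_\nu(r)\asymp p/\omega$ and $F_\nu(r)\asymp p$.*
3. *We have $\partial_\nu q_\nu(u)=V_\nu(q_\nu(u))$, where $rV_\nu(r)\le0$ and*
$$V_\nu(r)=-\frac r{2\nu}\big(1+O(r^2+1/\nu)\big).$$
*In particular $|t_\nu-t|\le Ct/d$ when $|\nu-d|\le1$.*

*Proof.* Part (1) is the standard bound for caps [3, Lemma 2.2]. It gives $t\le\sqrt{2L/d}$.

For (2), note that $\pi_\nu(0)\asymp\sqrt\nu$ and $(\log\pi_\nu)'(r)=-(\nu-3)r/(1-r^2)$. Hence
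$$F_\nu(r)\asymp\frac{\pi_\nu(r)}{\sqrt\nu+\nu|r|}\qquad(-3/\sqrt\nu\le r\le1/2).$$
This gives $p\ge ce^{-Cdt^2}$, so $1+t\sqrt d\asymp\sqrt L$. It follows that $t+\omega\asymp\sqrt{L/d}$ and $\pi_d(t)\asymp p/\omega$. In the stated range, $\log\pi_\nu(r)-\log\pi_d(t)=O(d|r^2-t^2|+\sqrt d\,r^2+1)=O(1)$, which proves (2).

For (3), by symmetry take $r>0$. The variable $Y=-\frac12\log(1-r^2)$ has density proportional to
$$e^{-(\nu-1)Y}(1-e^{-2Y})^{-1/2}=e^{-(\nu-3/2)Y}(2\sinh Y)^{-1/2}.$$
The function $x/(e^x-1)$ decreases and $x\coth x$ increases. By monotone likelihood ratios, $(\nu-1)Y$ is therefore stochastically decreasing in $\nu$, and $(\nu-\frac32)Y$ is stochastically increasing. Along a quantile this means
$$-\frac{Y}{\nu-3/2}\le\partial_\nu Y\le-\frac Y{\nu-1}.$$
Finally, $\partial_\nu r=\frac{1-r^2}{r}\partial_\nu Y$ and $\frac{1-r^2}{r}Y=\frac r2(1+O(r^2))$. $\square$

**Lemma 2.2 (Separation and variance).** *If $d\ge C_0L^3$, then*
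$$\mu_d-\mu_{d+1}\ge c\,p^3(L/d)^{3/2},\qquad \operatorname{Var}U_n\le C\Big(\frac{p^3}{n^3}+\frac{p^5L^3}{n^2d}\Big).$$

*Proof.* Put $u_0=p^3/d^2$ and $r_0=\sqrt{2\log(1/u_0)/d}$. Both $r_0^2/\omega$ and $r_0^3d/L$ are as small as we wish when $C_0$ is large. Restricting the integral in (1) to $[u_0,p]^2$ changes it by at most $2p^4/d^2$, which is negligible in the first claim.

Let $\nu\in[d,d+1]$, $u,v\in[u_0,p]$, $a=q_\nu(u)$, $b=q_\nu(v)$ and $s=s_\nu(a,b)$. Then $0\le t_\nu\le a,b\le r_0$ and $|s-t|\le\omega$. Lemma 2.1(3) gives, with $u,v$ fixed,
$$\frac{ds}{d\nu}=\frac1\nu\Big(-\frac{t_\nu}2+ab+O(r_0^3)\Big),\qquad V_{\nu-1}(s)=-\frac1{2\nu}\big(t_\nu-ab+O(r_0^3)\big).$$
Since $\partial_\nu F_\nu=\pi_\nu V_\nu$, we obtain
$$-\frac d{d\nu}F_{\nu-1}(s)=\frac{\pi_{\nu-1}(s)}\nu\Big(\frac{ab}2+O(r_0^3)\Big).$$
By Lemma 2.1(2), $\pi_{\nu-1}(s)\asymp p/\omega$ and $q_\nu(p/2)\ge t_\nu+c\omega\ge c\sqrt{L/d}$. So $\iint ab\,du\,dv\ge cp^2L/d$, which dominates $p^2r_0^3$. Integration in $u,v,\nu$ proves the first claim.

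Let $h=\bar A_{12}\bar A_{13}\bar A_{23}$. By rotation invariance $\mathbb E[h\mid X_1]$ is constant, so $U_n$ is degenerate. Hoeffding's variance formula [16, Chapter 5] gives
$$\operatorname{Var}U_n\le Cn^{-3}\,\mathbb Eh^2+Cn^{-2}\,\mathbb E\big(\mathbb E[h\mid X_1,X_2]\big)^2 .$$
The probability of a triangle is at most $Cp^3$, because $F_{d-1}(s)\le Cp$ on $[u_0,p]^2$. As $\bar A_{ij}^2\le A_{ij}+p^2$, this gives $\mathbb Eh^2\le Cp^3$.

Next, $\mathbb E[h\mid X_1,X_2]=\bar A_{12}\varphi(a)$, where $a=\langle X_1,X_2\rangle$ and
$$\varphi(a)=\int_0^p\big[F_{d-1}(s_d(a,q_d(v)))-F_{d-1}(t_{d-1})\big]\,dv .$$
For $|a|,|b|\le r_0$ we have $|s_d(a,b)-t_{d-1}|\le C(a^2+b^2+t/d)$. Also $q_d(v)^2\le2\log(1/v)/d$. Hence
$$|\varphi(a)|\le C(p^2/\omega)(a^2+L/d)\qquad(|a|\le r_0).$$
The event $|a|>r_0$ has probability at most $2u_0$, and $|\varphi|\le p$ always. Since $\mathbb E[\bar A_{12}^2(a^2+L/d)^2]\le CpL^2/d^2$, we conclude that $\mathbb E[\bar A_{12}^2\varphi(a)^2]\le Cp^5L^3/d$. $\square$

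## 3. Theoretical foundations

### 3.1. Statement of results

For measures on a finite set, write $\mathsf h^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2$. Then $\mathsf h$ is a metric and $\mathsf h^2$ is jointly convex. For probability measures, $\mathrm{TV}\le\mathsf h$ and $\mathsf h^2\le2\,\mathrm{TV}$.

Our first lemma reduces a change at every vertex to a change at one vertex, at the price of a slightly larger graph.

**Lemma 3.1 (Exchangeable arrays).** *Let $Y_1,Y_2,\dots$ be independent. For a finite set of indices $S$, let*
$$O_S=\big((\phi_1(Y_i))_{i\in S},\ (\phi_2(Y_i,Y_j))_{i\ne j\in S}\big),$$
*where $\phi_1,\phi_2$ take finitely many values. Given laws $\mathsf m_0,\mathsf m_1$, put $\mathsf m_s=(1-s)\mathsf m_0+s\mathsf m_1$. Let $m\le N$.*

*Let $P_s$ be the law of $O_{[m]}$ when all $Y_j\sim\mathsf m_s$. Let $R_{i,s}$ be the law of $O_{[N]}$ when $Y_1\sim\mathsf m_i$ and the other $Y_j\sim\mathsf m_s$. Then*
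$$\mathsf h^2(P_0,P_1)\le\frac{5N}{\log((N+1)/m)}\ \sup_{0<s<1}\mathsf h^2(R_{0,s},R_{1,s}).$$

The proof is in the spirit of Montanari's lemma [15], which also averages over the amount of data observed.

Let $\sigma$ denote the uniform probability on a sphere. Let $\mathcal R_sf(z)$ be the average of $f$ over the slice $\{y:\langle y,z\rangle=s\}$. The next lemma adapts the harmonic analysis argument of Klartag and Regev [12] for equators. Related estimates for caps appear in [13].

**Lemma 3.2 (Random slices).** *Let $f$ be a probability density on $(S^{\nu-1},\sigma)$ with $f\le e^\beta$. Let $2\le M\le\beta$ be integers with $\beta M(1+\nu s^2)\le c\nu$. Then*
$$\|\mathcal R_sf\|_2\le2,\qquad \sigma\{|\mathcal R_sf-1|>1/2\}\le2e^{-M}.$$

From here through Theorem 3.7 we assume
$$\log^2n\le np\le n/2,\qquad C_\star\, nH\log^2n\le d\le n^4, \tag{2}$$
and we write
$$\Lambda=\log n,\qquad\kappa=100\sqrt{\Lambda/d},\qquad\varepsilon=n^{-100}.$$
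Condition (2) gives $L\le\Lambda$, $H\ge1/n$ and $d\ge C_\star L\Lambda^4$. By taking $C_\star$ large, we may assume that $n$ is large and that $\eta\Lambda^2$, $\Lambda\kappa$ and $\Lambda\kappa^2/\omega$ are as small as needed. A coordinate of a uniform point of $S^{\nu-1}$, $\nu\ge d-2$, exceeds $\kappa/2$ in absolute value with probability at most $2n^{-1000}$. Define
$$W=[t-\omega,t+\omega],\qquad W_+=[t+\omega/2,t+\omega],\qquad W_-=[t-\omega,t-\omega/2].$$
Note that $W\subset[-\kappa/2,\kappa/2]$.

We now realize both dimensions on one sphere. A *mark* is a pair $\gamma=(g,b)$ with $|g|\le\kappa$ and $b\in\{0,1\}$. Its *weight* is $w(\gamma)=1+\sqrt d\,|g|\le C\sqrt\Lambda$. Under the law $\lambda_\theta$, the variable $g$ has density $\pi_{d+1}$ conditioned on $|g|\le\kappa$, and $b$ is an independent Bernoulli$(\theta)$ variable. Every fixed moment of $w$ under $\lambda_\theta$ is bounded.

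A *marked point* is a pair $(y,\gamma)$ with *position* $y\in S^{d-1}$. Two marked points $(y,\gamma)$ and $(y',\gamma')$ are *adjacent* if $\langle y,y'\rangle\ge\tau(\gamma,\gamma')$, where
$$\tau(\gamma,\gamma')=\begin{cases}s_{d+1}(g,g')&\text{if }b=b'=1,\\ t&\text{otherwise.}\end{cases}$$

**Lemma 3.3 (Coupling).**

1. *The graph on $n$ independent points of law $\sigma\otimes\lambda_\theta$ is $G(n,p,d)$ for $\theta=0$. For $\theta=1$ it is within total variation $\varepsilon$ of $G(n,p,d+1)$.*
2. *$|\tau(\gamma,\gamma')-t|\le Cw(\gamma)w(\gamma')/d\le\omega/4$.*
3. *For all $\gamma$ and $\theta$, $\big|\int F_d(\tau(\gamma,\gamma'))\,\lambda_\theta(d\gamma')-p\big|\le\varepsilon$.*

For finite measures, write $P\preceq Q$ if $P(E)\le CQ(E)+C\varepsilon$ for every event $E$. This relation is preserved by mixtures, and by applying the same randomized map to both sides. The next lemma says that the edges at a vertex say little about where it lies within the window $W$.

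**Lemma 3.4 (Thin layers).** *Let $X$ consist of $m\le8n$ independent points of law $\sigma\otimes\lambda_\theta$. Let $z_0,\dots,z_k$, with $k\le\Lambda$, be unit vectors whose pairwise inner products are at most $2\kappa$ in absolute value. Fix a mark $\gamma$.*

*Let $y$ be independent of $X$, and either uniform, or uniform given a prescribed value of $\langle y,z_1\rangle$ in $W$. Put $r_a=\langle y,z_a\rangle$. Let $\mathcal N\subset[m]$ be the set of neighbors of $(y,\gamma)$ in $X$, and let $\mathcal G=(X,\mathcal N,r_1,\dots,r_k)$.*

*Then $r_0$ has density $\asymp p/\omega$ on $W$. Moreover, for every $\rho\in W$ and both signs,*
$$p\,\mathbb P(\mathcal G\in\cdot\mid r_0=\rho)\preceq\mathbb P(\mathcal G\in\cdot\,,\ r_0\in W_\pm).$$

This supplies the second hypothesis of the following estimate.

**Lemma 3.5 (One edge).** *Let $P_0,P_1$ be laws of a pair $(O,B)$, with $O$ finite-valued and $B\in\{0,1\}$, under which $O$ has the same law. Suppose that*
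$$P_1(\cdot,1)-P_0(\cdot,1)=\mathbb E[\chi(Q-Q^*)]+e,$$
*where $\chi$ is a random number with $|\chi|\le d$, $Q$ and $Q^*$ are random measures of mass at most one, and $\|e\|_1\le2\varepsilon$. Suppose also that $p\,\mathbb E(Q+Q^*)\preceq P_0(\cdot,b)$ for $b=0,1$. Then*
$$\mathsf h^2(P_0,P_1)\le\frac Cp\,\mathbb E\big[\chi^2\,\mathsf h^2(Q,Q^*)\big]+n^{-90}.$$

To iterate these lemmas we must keep track of the vertices already treated. A *probe* is a probability distribution supported on at most two marked points. A vertex *answers* a probe by drawing a point from it and reporting only whether it is adjacent to that point. All draws are independent.

Put $m_0=2n$ and $m_{k+1}=\lfloor m_k(1+(k+1)^{-2})\rfloor$, so that $m_k\le8n$. Let $\mathcal Z=(\Pi_1,\dots,\Pi_k)$ be a list of probes and $x$ a marked point. Draw $m_k$ independent vertices from $\sigma\otimes\lambda_\theta$. Record their graph, their answers to the $k$ probes, and which of them are adjacent to $x$. We denote the law of this record by $\mathsf P_{\mathcal Z,x}$.

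Let $x=(z,\zeta)$ and $x'=(z',\zeta')$ be marked points. The triple $(\mathcal Z,x,x')$ is *admissible* if:

- $|z-z'|\le\kappa$;
- any two points taken from different sets among $\operatorname{supp}\Pi_1,\dots,\operatorname{supp}\Pi_k,\{x,x'\}$ have positions with inner product at most $\kappa$ in absolute value.

Put $\bar w=\max(w(\zeta),w(\zeta'))$, and let $\Omega$ be the largest weight occurring in the triple. Let $\Gamma_k$ be the least number such that
$$\mathsf h^2(\mathsf P_{\mathcal Z,x},\mathsf P_{\mathcal Z,x'})\le\Gamma_k\big(\bar w^2\Omega^2+d^2|z-z'|^2\big) \tag{3}$$
for all $\theta$ and all admissible triples with $k$ probes. Clearly $\Gamma_k\le2$.

**Proposition 3.6 (Contraction).** *For $0\le k\le\Lambda$,*
$$\Gamma_k\le C(k+1)^2\,\eta\,\big(\Gamma_{k+1}+k^2H/d\big)+n^{-70}.$$

Iterating this inequality gives the main result.

**Theorem 3.7 (Comparison of consecutive dimensions).** *Under (2),*
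$$\mathsf h\big(G(n,p,d),\,G(n,p,d+1)\big)\le C\,(nH/d)^{3/2}.$$

The matching statement for the estimator does not require (2).

**Proposition 3.8 (Accuracy of the estimator).** *Let $C_0L^3\le d\le n^4$. For integers $1\le j\le d$,*
$$\mathbb P(|\widehat d-d|\ge j)\le\frac C{j^2}\Big[\Big(\frac d{nH}\Big)^2+\Big(\frac d{nH}\Big)^3\Big].$$
*In particular, $\mathbb P(\widehat d\ne d)\to0$ when $d/nH\to0$.*

### 3.2. Proofs

**Proof of Lemma 3.1.** Fix $s\in(0,1)$. Generate $Y_j$ from $\mathsf m_{b_j}$, where the $b_j$ are independent Bernoulli$(s)$ variables, and put $\psi_j=(b_j-s)/(s(1-s))$. Define
$$I_j=\mathbb E\Big(\mathbb E\Big[\sum_{i\le j}\psi_i\,\Big|\,O_{[j]}\Big]\Big)^2,\qquad J_j=\mathbb E\big(\mathbb E[\psi_1\mid O_{[j]}]\big)^2,\qquad J_0=0 .$$
Then $I_m$ is the Fisher information of the family $P_s$. The sequence $I_j$ is nondecreasing, since $\psi_i$ is centered and independent of $O_{[j]}$ for $i>j$.

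For $j\ge2$, put $S_i=\mathbb E[\psi_i\mid O_{[j]}]$ and
$$S_1'=\mathbb E[\psi_1\mid O_{[j]\setminus\{2\}}],\qquad S_2'=\mathbb E[\psi_2\mid O_{[j]\setminus\{1\}}].$$
Since $S_2'$ is independent of $\psi_1$, we have $\mathbb E S_1S_2'=\mathbb E\psi_1S_2'=0$. Likewise $\mathbb ES_1'S_2=0$. Given $Y_3,\dots,Y_j$, the variables $S_1'$ and $S_2'$ are independent and identically distributed, so $\mathbb ES_1'S_2'\ge0$. Therefore
$$\mathbb ES_1S_2=\mathbb E(S_1-S_1')(S_2-S_2')-\mathbb ES_1'S_2'\le\mathbb E(S_1-S_1')^2=J_j-J_{j-1}.$$
It follows that $I_j\le jJ_j+j(j-1)(J_j-J_{j-1})$. Equivalently,
$$I_j/j\le jJ_j-(j-1)J_{j-1},$$
which also holds for $j=1$. Summing over $m\le j\le N$ gives $I_m\log((N+1)/m)\le NJ_N$.

Finally,
$$J_N=\sum\frac{(R_{1,s}-R_{0,s})^2}{(1-s)R_{0,s}+sR_{1,s}}\le\frac{2\,\mathsf h^2(R_{0,s},R_{1,s})}{s(1-s)} .$$
The lemma follows from $\mathsf h(P_0,P_1)\le\frac12\int_0^1\sqrt{I_m}\,ds$ and $\int_0^1(s(1-s))^{-1/2}ds=\pi$. $\square$

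**Proof of Lemma 3.2.** Expand $f=\sum_{\ell\ge0}f_\ell$ in spherical harmonics. We use two standard facts.

First, $\mathcal R_sf=\sum_\ell P_\ell(s)f_\ell$, where $P_\ell(s)=\mathbb E(s+i\sqrt{1-s^2}\,\xi)^\ell$ and $\xi\sim\pi_{\nu-1}$. These are the Funk–Hecke and Laplace formulas [2, Chapter 2].

Second, $\|f_\ell\|_r\le r^{\ell/2}\|f_\ell\|_2$ for $r\ge2$. This follows from Gaussian hypercontractivity; see [9, Section 3].

We have $|P_\ell(s)|\le\epsilon_\ell:=\mathbb E(s^2+(1-s^2)\xi^2)^{\ell/2}$. The sequence $\epsilon_\ell$ is nonincreasing, and
$$\epsilon_\ell\le(|s|+\|\xi\|_\ell)^\ell\le\big(C\ell(1+\nu s^2)/\nu\big)^{\ell/2}.$$
For $1\le\ell\le\beta$, take $r=2\beta/\ell$. Hölder's inequality gives $\|f_\ell\|_2^2=\int ff_\ell\le e^{\beta/r}\|f_\ell\|_r$, and hence $\|f_\ell\|_2\le(2e\beta/\ell)^{\ell/2}$. Consequently, for $c$ small,
$$\Big\|\sum_{1\le\ell\le\beta}P_\ell(s)f_\ell\Big\|_M\le\sum_{\ell\ge1}\Big(\frac{C\beta M(1+\nu s^2)}\nu\Big)^{\ell/2}\le\frac1{4e},$$
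$$\Big\|\sum_{\ell>\beta}P_\ell(s)f_\ell\Big\|_2\le\epsilon_\beta\,e^{\beta/2}\le e^{-2\beta}.$$
By Markov's inequality, each of the two sums exceeds $1/4$ in absolute value on a set of measure at most $e^{-M}$. The $L^2$ bound follows as well. $\square$

**Proof of Lemma 3.3.** If $y$ is uniform on $S^{d-1}$ and $g\sim\pi_{d+1}$ is independent of it, then $(\sqrt{1-g^2}\,y,g)$ is uniform on $S^d$. Two such points have inner product at least $t_{d+1}$ exactly when $\langle y,y'\rangle\ge s_{d+1}(g,g')$. Without the restriction $|g|\le\kappa$, statements (1) and (3) would thus hold with no error. The restriction removes probability at most $2n^{-1000}$ per point, which proves them.

For (2), we have $|\tau-t|\le C(|t_{d+1}-t|+|gg'|+t\kappa^2)$. The first and last terms are $O(1/d)$, by Lemma 2.1 and (2). $\square$

**Proof of Lemma 3.4.** Let $E$ be the span of $z_1,\dots,z_k$, and let $y_E$ be the projection of $y$ on $E$. It carries the same information as $(r_1,\dots,r_k)$. Call $y_E$ *typical* if $|r_a|\le\kappa$ for all $a\ge1$.

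Condition on $r_0\in W$, and on $r_1$ if it is prescribed. Each remaining $r_a$ is then $O(\kappa^2)$ plus at most a unit multiple of a coordinate of a uniform point on a sphere. So $y_E$ is typical except with conditional probability $\varepsilon$.

The Gram matrix of $z_1,\dots,z_k$ is at least half the identity. Hence a typical $y_E$, and also the projection of $z_0$ on $E$, have squared norm $O(k\kappa^2)$. Write $y=y_E+\sqrt{1-|y_E|^2}\,y'$. Given $y_E$, the vector $y'$ is uniform on the unit sphere of $E^\perp$. Let $z'$ be the normalized projection of $z_0$ on $E^\perp$.

For typical $y_E$, the variable $s=\langle y',z'\rangle\sim\pi_{d-k}$ is an affine function of $r_0$ with slope $\asymp1$, and $|s-r_0|\le Ck\kappa^2\le\omega$. By Lemma 2.1(2), the conditional density of $r_0$ given $y_E$ is $\asymp p/\omega$ on $W$. The cases $k=0$ and $k=1$ of this statement prove the first claim. In particular $\mathbb P(r_0\in W_\pm)\asymp p$.

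It therefore suffices to show that
$$\mathbb P(\mathcal G\in\cdot\mid r_0=\rho)\preceq\mathbb P(\mathcal G\in\cdot\mid r_0=\rho')\qquad(\rho,\rho'\in W),$$
and to integrate over $\rho'\in W_\pm$. By Bayes' formula, the two conditional laws of $y_E$ have density ratio $\asymp1$ on typical values. So fix a typical $y_E$, and let $\mathsf B_s$ be the law of $(X,\mathcal N)$ given $y_E$ and $\langle y',z'\rangle=s$. We must compare $\mathsf B_s$ and $\mathsf B_{s'}$ for $s,s'$ within $2\omega$ of $t$.

For $S\subset[m]$, let $\mathcal C_{X,S}$ be the set of $y'$ for which $\mathcal N=S$. The law of $X$ is invariant under rotations that fix $E$ pointwise. Thus the mass of $(\mathsf B_s-3\mathsf B_{s'})_+$ does not depend on $z'$, and averaging over $z'$ shows that it equals
$$\mathbb E_X\sum_S\int\big(\mathcal R_s1_{\mathcal C_{X,S}}-3\mathcal R_{s'}1_{\mathcal C_{X,S}}\big)_+\,d\sigma . \tag{4}$$

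For fixed $y$, the size of $\mathcal N$ is binomial with mean at most $16np$. Since $np\ge\Lambda^2$, it is at most $Cnp$ except with probability $\varepsilon$. There are at most $e^{CnH}$ sets of that size. Hence, for a suitable integer $\beta\asymp nH$,
$$\mathbb E_X\sum_{S:\ \sigma(\mathcal C_{X,S})<e^{-\beta}}\sigma(\mathcal C_{X,S})\le2\varepsilon .$$
These sets contribute at most $2\varepsilon$ to (4), because $\mathcal R_s$ preserves integrals.

For any other $S$, apply Lemma 3.2 to $f=1_{\mathcal C_{X,S}}/\sigma(\mathcal C_{X,S})$, with $\nu=d-k$ and $M=\lceil200\Lambda\rceil$. Its hypothesis holds at both $s$ and $s'$, since
$$\beta M(1+\nu s^2)\le CnH\Lambda L\le Cd/C_\star .$$
The integrand in (4) vanishes outside a set of measure $4e^{-M}$. By Cauchy–Schwarz, its integral is at most $4\varepsilon\,\sigma(\mathcal C_{X,S})$. Altogether (4) is at most $6\varepsilon$. $\square$

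**Proof of Lemma 3.5.** Put $\Delta=\mathbb E[\chi(Q-Q^*)]$ and $R=\mathbb E(Q+Q^*)$, and fix $b$. The outcome $(o,b)$ contributes to $\mathsf h^2(P_0,P_1)$ at most
$$\min\Big\{|\Delta(o)+e(o)|,\ \frac{(\Delta(o)+e(o))^2}{P_0(o,b)}\Big\}.$$
Outcomes with $|e(o)|\ge|\Delta(o)|$ contribute at most $4\varepsilon$ in total. For the others we may replace $\Delta+e$ by $2\Delta$.

Let $C_1$ be the constant in the hypothesis $pR\preceq P_0(\cdot,b)$. By Cauchy–Schwarz,
$$\Delta(o)^2\le2R(o)\,\mathbb E\Big[\chi^2\big(\sqrt{Q(o)}-\sqrt{Q^*(o)}\big)^2\Big].$$
So the outcomes with $pR(o)\le2C_1P_0(o,b)$ contribute at most the main term. The set $E$ of remaining outcomes satisfies $pR(E)\le\frac12pR(E)+C_1\varepsilon$. It contributes at most $2dR(E)\le Cd\varepsilon/p\le Cn^{-95}$. $\square$

**Proof of Proposition 3.6.** Let $(\mathcal Z,x,x')$ be admissible. By the triangle inequality through the point $(z,\zeta')$, it suffices to treat separately the cases $\zeta=\zeta'$ and $z=z'$.

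*Step 1: reduction to one edge.* Apply Lemma 3.1 with $m=m_k$ and $N=m_{k+1}+1$. The variable $Y_j$ consists of the marked point of vertex $j$, its draws from $\Pi_1,\dots,\Pi_k$, and one further point. The further point is $x$ under $\mathsf m_0$ and $x'$ under $\mathsf m_1$. Under $\mathsf m_s$ it is a draw from the probe $\Pi_{k+1}=(1-s)\delta_x+s\delta_{x'}$. Write $\mathcal Z^+=(\Pi_1,\dots,\Pi_{k+1})$.

Let $v=(y,\gamma)$ be the distinguished vertex. By convexity of $\mathsf h^2$, we may fix the points $(z_a,\zeta_a)$ that $v$ draws from $\Pi_a$, $a\le k$. Let $\mathbf b(v)\in\{0,1\}^k$ be its answers, and put
$$Q_v=\mathsf P_{\mathcal Z^+,v}\otimes\delta_{\mathbf b(v)} .$$
We obtain
$$\mathsf h^2(\mathsf P_{\mathcal Z,x},\mathsf P_{\mathcal Z,x'})\le C(k+1)^2\,n\,\sup\mathsf h^2(P_0,P_1), \tag{5}$$
where the supremum is over $s$ and the fixed draws.

Here $P_0$ and $P_1$ are laws of a pair $(O,B)$, generated as follows. Draw $v\sim\sigma\otimes\lambda_\theta$ and then $O\sim Q_v$. The bit $B$ is the adjacency of $v$ to $x$ under $P_0$, and to $x'$ under $P_1$. Given $\gamma$, the observation $O$ is a randomized function of the variable $\mathcal G$ of Lemma 3.4.

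*Step 2: change of position.* Suppose $\zeta=\zeta'$. Let $z(\alpha)$, $0\le\alpha\le\alpha_0$, be the unit speed arc from $z$ to $z'$. Then $\alpha_0\le2|z-z'|$ and $|\langle z(\alpha),z_a\rangle|\le2\kappa$.

Draw $\alpha$ uniformly, $\gamma\sim\lambda_\theta$, and a uniform unit vector $u\perp z(\alpha)$. Put $\tau=\tau(\zeta,\gamma)$, $\xi=\langle u,\dot z(\alpha)\rangle$, and
$$y=\tau z(\alpha)+\sqrt{1-\tau^2}\,u,\qquad y^*=y-2\sqrt{1-\tau^2}\,\xi\,\dot z(\alpha).$$
Write $v=(y,\gamma)$ and $v^*=(y^*,\gamma)$.

As $\alpha$ varies, the boundary of the cap of level $\tau$ about $z(\alpha)$ sweeps mass at the signed rate $\pi_d(\tau)\sqrt{1-\tau^2}\,\xi$. The reflection $y\mapsto y^*$ preserves the law of $y$ and changes the sign of $\xi$. Therefore
$$P_1(\cdot,1)-P_0(\cdot,1)=\mathbb E[\chi(Q_v-Q_{v^*})],\qquad\chi=\tfrac12\alpha_0\,\pi_d(\tau)\sqrt{1-\tau^2}\,\xi .$$
By Lemma 2.1(2), $\chi^2/p\le CHd\,|z-z'|^2\xi^2$.

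We check the second hypothesis of Lemma 3.5. For a uniform position, the inner products with $z(\alpha)$ and $z$ differ by less than $\omega/4$, except with probability $\varepsilon$. Outside this event, and under $P_0$, an inner product with $z(\alpha)$ in $W_+$ forces $B=1$, and one in $W_-$ forces $B=0$. Apply Lemma 3.4 with $z_0=z(\alpha)$ and $\rho=\tau$, and average over $\alpha$ and $\gamma$. This gives $p\,\mathbb E(Q_v+Q_{v^*})\preceq P_0(\cdot,b)$ for $b=0,1$.

Except with probability $\varepsilon$, the vectors $u$ and $u-2\xi\dot z(\alpha)$ have inner product at most $\kappa/2$ in absolute value with $\dot z(\alpha)$ and with every position in $\mathcal Z^+$. Since $|\tau|\le\kappa/2$, the triple $(\mathcal Z^+,v,v^*)$ is then admissible. Using (3), $|y-y^*|\le2|\xi|$ and $C\Lambda^2\le d$, we get
$$\mathsf h^2(Q_v,Q_{v^*})\le2\cdot1\{\mathbf b(v)\ne\mathbf b(v^*)\}+\Gamma_{k+1}(d+4d^2\xi^2).$$

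The answers can differ only if one of them equals $1$. Each $\langle y,z_a\rangle$ is within $C\kappa^2$ of a variable with density $\pi_{d-1}$. So each answer equals $1$ with probability at most $F_{d-1}(t-\omega)\le Cp$.

By Lemma 2.1(1), $\mathbb E[\xi^21_E]\le CpL/d$ for any event $E$ of probability at most $Cp$. Also $\mathbb E[\xi^2(d+4d^2\xi^2)]\le C$. Lemma 3.5 now yields
$$\mathsf h^2(P_0,P_1)\le C\,\frac Hd\,d^2|z-z'|^2\Big(\Gamma_{k+1}+\frac{kH}d\Big)+n^{-80}. \tag{6}$$

*Step 3: change of mark.* Suppose $z=z'$. Draw $\gamma\sim\lambda_\theta$ and put
$$\chi=F_d(\tau(\zeta',\gamma))-F_d(\tau(\zeta,\gamma)).$$
Draw $\rho$ from $\pi_d$ conditioned to lie between these two thresholds, taking their common value if they coincide. Let $(\rho^*,\gamma^*)$ be an independent copy of $(\rho,\gamma)$. Let $\bar Q_{\rho,\gamma}$ be the average of $Q_{(y,\gamma)}$ over the slice $\langle y,z\rangle=\rho$.

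Then $P_1(\cdot,1)-P_0(\cdot,1)=\mathbb E[\chi\bar Q_{\rho,\gamma}]$. By Lemma 3.3(3), $|\mathbb E\chi|\le2\varepsilon$. Hence
$$P_1(\cdot,1)-P_0(\cdot,1)=\mathbb E\big[\chi(\bar Q_{\rho,\gamma}-\bar Q_{\rho^*,\gamma^*})\big]+e,\qquad\|e\|_1\le2\varepsilon .$$
The second hypothesis of Lemma 3.5 follows from Lemma 3.4 with $z_0=z$. Put $w_*=\max(w(\gamma),w(\gamma^*))$. Lemmas 2.1(2) and 3.3(2) give
$$\chi^2/p\le C\,\frac Hd\,\bar w^2w_*^2,\qquad|\rho-\rho^*|\le C\bar ww_*/d . \tag{7}$$

Fix $\rho,\gamma,\rho^*,\gamma^*$. For a uniform unit vector $u\perp z$, let
$$y=\rho z+\sqrt{1-\rho^2}\,u,\qquad y^*=\rho^*z+\sqrt{1-\rho^{*2}}\,u,$$
and write $v=(y,\gamma)$, $v^*=(y^*,\gamma^*)$. Consider the intermediate law
$$\widetilde Q=\mathbb E_u\big[\mathsf P_{\mathcal Z^+,v}\otimes\delta_{\mathbf b(v^*)}\big].$$
As in Step 2, $(\mathcal Z^+,v,v^*)$ is admissible except with probability $\varepsilon$. Also $|y-y^*|\le2|\rho-\rho^*|$. Convexity, (3) and (7) give
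$$\mathsf h^2(\widetilde Q,\bar Q_{\rho^*,\gamma^*})\le C\,\Gamma_{k+1}\Omega^2w_*^4+2\varepsilon . \tag{8}$$

It remains to compare $\bar Q_{\rho,\gamma}$ with $\widetilde Q$. They differ only in the $k$ answers. The $a$-th answer of $v$ is $1\{\langle y,z_a\rangle\ge\tau_a\}$, with $\tau_a=\tau(\zeta_a,\gamma)$. The $a$-th answer of $v^*$ is $1\{\langle y,z_a\rangle\ge\tau_a^*\}$, with
$$\tau_a^*=\rho\langle z,z_a\rangle+\frac{\sqrt{1-\rho^2}}{\sqrt{1-\rho^{*2}}}\big(\tau(\zeta_a,\gamma^*)-\rho^*\langle z,z_a\rangle\big).$$
Both thresholds are within $C\Omega w_*/d\le\omega/4$ of $t$.

Change them one at a time. For the $a$-th change, apply Lemma 3.5 with the following choices:

- $B$ is the $a$-th answer, and the observation is the rest of the record;
- $\chi$ is the signed probability that $\langle y,z_a\rangle$ lies between $\tau_a$ and $\tau_a^*$;
- $Q$ is the law of the observation given that event, and $Q^*=0$.

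Use Lemma 3.4 with $z_0=z_a$ and with $\langle y,z\rangle=\rho$ prescribed. It gives the second hypothesis of Lemma 3.5, and also $|\chi|\le C(p/\omega)\Omega w_*/d$. So each change has squared distance at most $C(H/d)\Omega^2w_*^2+n^{-90}$. By the triangle inequality,
$$\mathsf h^2(\bar Q_{\rho,\gamma},\widetilde Q)\le Ck^2\frac Hd\,\Omega^2w_*^2+k^2n^{-90}. \tag{9}$$

Insert (7), (8) and (9) in Lemma 3.5. Since $\mathbb Ew_*^6\le C$,
$$\mathsf h^2(P_0,P_1)\le C\,\frac Hd\,\bar w^2\Omega^2\Big(\Gamma_{k+1}+\frac{k^2H}d\Big)+n^{-80}. \tag{10}$$
The proposition follows from (5), (6) and (10), because $nH/d=\eta$ and $\bar w^2\Omega^2\ge1$. $\square$

**Proof of Theorem 3.7.** For large $C_\star$, the factor $C(k+1)^2\eta$ in Proposition 3.6 is at most $e^{-20}$ for all $k\le\Lambda$. Start from $\Gamma_{\lfloor\Lambda\rfloor+1}\le2$ and iterate down to $k=2$:
$$\Gamma_2\le Cn^{-20}+\frac Hd\sum_{k\ge2}k^2e^{-20(k-1)}\le C\,\frac Hd .$$
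Here we used $H/d\ge n^{-5}$. Since also $\eta\ge n^{-4}$, two more steps give
$$\Gamma_1\le C\eta\,\frac Hd,\qquad\Gamma_0\le C\eta^2\frac Hd=\frac{C\eta^3}n .$$

Now apply Lemma 3.1 with $\mathsf m_i=\sigma\otimes\lambda_i$, $m=n$ and $N=2n+1$. For $i=0,1$, the law $R_{i,s}$ is the mixture of $\mathsf P_{\emptyset,(z,(g,i))}$, with $\theta=s$, over the same law of $(z,g)$. By convexity and (3),
$$\mathsf h^2(R_{0,s},R_{1,s})\le\Gamma_0\,\mathbb Ew^4\le C\eta^3/n .$$
By Lemma 3.3(1), the squared distance between the two graphs is at most $C\eta^3+C\varepsilon\le C\eta^3$. $\square$

**Proof of Proposition 3.8.** By Lemma 2.2, the sequence $\mu_r$ decreases on the range of the estimator. For $r$ in that range with $|r-d|\ge j$, it also gives $|\mu_r-\mu_d|\ge cj\,p^3(L/d)^{3/2}$. So $|\widehat d-d|\ge j$ forces $|U_n-\mu_d|\ge cj\,p^3(L/d)^{3/2}$. By Chebyshev's inequality this has probability at most
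$$\frac C{j^2}\Big(\frac{d^3}{(nH)^3}+pL^2\frac{d^2}{(nH)^2}\Big),$$
and $pL^2\le1$. $\square$

## 4. Optimality of the estimator

### 4.1. The minimax error

**Corollary 4.1.** *Let $\log^2n\le np\le n/2$, and let $D$ be an integer with $C_\star nH\log^2n\le D\le n^4/2$. Then*
$$\inf_{\widetilde d}\ \max_{D\le d\le2D}\ \mathbb E\,|\widetilde d-d|\ \asymp\ \min\Big\{D,\ \Big(\frac D{np\log(1/p)}\Big)^{3/2}\Big\},$$
*where the infimum is over all estimators based on the graph. The rate is attained by $\widehat d$ clipped to $[D,2D]$.*

*Proof.* Let $\delta$ denote the right-hand side. By Proposition 3.8, the clipped estimator has error at most $\sum_{j\le D}\min\{1,C(D/nH)^3j^{-2}\}\le C\delta$.

For the lower bound, take $j=\lfloor c\delta\rfloor$, which lies in $[1,D]$ when $C_\star$ is large. Theorem 3.7 and the triangle inequality give $\mathrm{TV}(G(n,p,D),G(n,p,D+j))\le1/2$ for small $c$. Under one of these two dimensions, any estimator errs by at least $j/2$ with probability at least $1/4$. $\square$

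The error becomes comparable to the dimension itself at $D\asymp(nH)^3$, in agreement with the detection threshold of [9].

### 4.2. The number of vertices

Let $n^*(d,p)$ be the least $n$ for which $\mathrm{TV}(G(n,p,d),G(n,p,d+1))\ge1/2$.

**Corollary 4.2.** *If $p\le1/2$ and $d\ge C\log^5(1/p)$, then*
$$\frac{c}{\log^2(d/p)}\cdot\frac d{p\log(1/p)}\ \le\ n^*(d,p)\ \le\ C\,\frac d{p\log(1/p)} .$$

*Proof.* The upper bound follows from Proposition 3.8 with $j=1$, applied to $d$ and $d+1$.

For the lower bound, put $\ell=\log(d/p)$ and $n=\lfloor cd/(H\ell^2)\rfloor$. Then $\log n\le\ell$, so $d\ge C_\star nH\log^2n$ for small $c$. When the constant in the hypothesis is large, we also have $np\ge cd/(2L\ell^2)\ge\max\{\ell^2,d^{1/4}\}$. Thus (2) holds, and Theorem 3.7 bounds the total variation distance by $C(c/\ell^2)^{3/2}<1/2$. This distance is nondecreasing in $n$. $\square$

### 4.3. What remains open

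The threshold for exact recovery is determined only up to a factor $\log^2n$. For $nH\le d\le C_\star nH\log^2n$ and $d\ge C_0L^3$, the estimator has error $O(\log^3n)$ in probability, but we do not prove that exact recovery fails there. We expect Theorem 3.7 to hold for all $d\ge CnH$ when $np\ge\log^2n$. Our argument loses logarithms in Lemma 3.2 and in the $\log n$ applications of Lemma 3.1. Dimensions below $C_0\log^3(1/p)$ are not covered, and Theorem 3.7 does not cover average degrees below $\log^2n$.

## References

[1] C. Atamanchuk, L. Devroye, G. Lugosi, A note on estimating the dimension from a random geometric graph, *Electron. J. Statist.* 18 (2024), 5659–5678.

[2] K. Atkinson, W. Han, *Spherical Harmonics and Approximations on the Unit Sphere*, Springer, 2012.

[3] K. Ball, An elementary introduction to modern convex geometry, in *Flavors of Geometry*, Cambridge University Press, 1997.

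[4] K. Bangachev, G. Bresler, Detection of $L_\infty$ geometry in random geometric graphs: suboptimality of triangles and cluster expansion, arXiv:2310.14501.

[5] M. Brennan, G. Bresler, D. Nagaraj, Phase transitions for detecting latent geometry in random graphs, *Probab. Theory Related Fields* 178 (2020).

[6] S. Bubeck, J. Ding, R. Eldan, M. Z. Rácz, Testing for high-dimensional geometry in random graphs, *Random Structures Algorithms* 49 (2016), 503–532.

[7] M. Díaz, A. J. Quiroz, M. Velasco, Local angles and dimension estimation from data on manifolds, arXiv:1805.01577.

[8] H. Du, C. Mao, N. Sun, Y. Wu, J. Xu, Resolution of the detection threshold conjecture for random geometric graphs in the $d>n$ regime, arXiv:2607.02013.

[9] H. Du, C. Mao, N. Sun, Y. Wu, J. Xu, Sharp detection thresholds for random geometric graphs with polynomial average degrees, arXiv:2610.08517.

[10] R. Eldan, An efficiency upper bound for inverse covariance estimation, *Israel J. Math.* 207 (2015).

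[11] Z. Hunter, A. Milojević, B. Sudakov, Distinguishability threshold for random geometric graphs, arXiv:2607.22480.

[12] B. Klartag, O. Regev, Quantum one-way communication can be exponentially stronger than classical communication, *Proc. STOC*, 2011.

[13] S. Liu, S. Mohanty, T. Schramm, E. Yang, Testing thresholds for high-dimensional sparse random geometric graphs, arXiv:2111.11316.

[14] C. Mao, T. L. H. Wee, Optimal detection of geometry in random graphs and kernel matrices at critical thresholds, arXiv:2610.15272.

[15] A. Montanari, Estimating random variables from random sparse observations, *European Trans. Telecommun.* 19 (2008).

[16] R. J. Serfling, *Approximation Theorems of Mathematical Statistics*, Wiley, 1980.
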